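\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}

\title{Solving the normal mode model of the BCS to unitarity transition for every $N$: the Pauli principle, exact thermodynamics and the breathing mode at next order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Watson has described trapped Fermi gases between the BCS and unitary regimes with the normal modes of a first-order expansion in inverse dimension. The thermodynamics was obtained by enumerating states, which restricted it to a few tens of particles. Here the model is solved for every particle number $N$, temperature and coupling. The five frequencies reduce to two parameters, and the partition function is given by a finite recursion. The energy and entropy at large $N$ follow in closed form. All derivatives of the heat capacity per particle with respect to $\ln T$ are bounded independently of $N$ and of the frequencies, so the reported lambda feature cannot become a phase transition. The breathing frequency is shown to have a single minimum and is then carried to the next order in the expansion, where the Pauli principle and the temperature first affect it. Finally, the mean monopole frequency of the three-dimensional zero-range gas is shown, without any expansion, to lie below twice the trap frequency at every negative scattering length, particle number and temperature. The dip therefore needs no condensate of Cooper pairs.
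\end{abstract}

\maketitle

\section{Introduction}

Superfluidity in an ultracold Fermi gas is usually described by Cooper pairing, from weak attraction up to unitarity. Watson has proposed a description in terms of $N$-body normal modes instead. In Ref.~\cite{source} it was used to obtain ground state energies, entropies, critical temperatures and a breathing frequency along this transition. The present paper determines the same four properties analytically for arbitrary $N$.

\subparagraph{SPT formalism.} The modes come from symmetry-invariant perturbation theory (SPT), an expansion in $\delta=1/D$ about a symmetric configuration in $D\to\infty$ dimensions \cite{loeser,FG}. There are five distinct frequencies at first order. Four of them have been expressed as roots of quadratic equations whose coefficients are built from $FG$ matrix elements. The center-of-mass value and several limits were found in Ref.~\cite{freq}. Cubic terms have been included in the wave function \cite{laing}, but the fermion spectrum has, to my knowledge, remained at first order \cite{source,later}.

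\subparagraph{Application to fermions.} Antisymmetry is imposed by assigning normal mode quanta to each allowed configuration of the trap \cite{pauli}, and the partition function is summed level by level \cite{partition}. Reference~\cite{emergence} examined $N\le 40$. It reported a lambda peak that sharpens with $N$, but could not converge the high-temperature heat capacity at $N=36$. Reference~\cite{source} used $10\le N\le30$ and found convergence harder away from unitarity. It also raised the question of higher-order corrections to the radial frequencies.

\subparagraph{Related work.} Several tools used below are known. Scalar products are standard variables at large dimension \cite{yaffe}. The canonical recursion for ideal fermions is that of Ref.~\cite{borrmann}, and harmonically interacting fermions have been reduced to ideal ones \cite{harmonic}. Envelope theory has a similar spectrum, with different weights for radial and orbital quanta \cite{semay}. Sum rules are a standard way to estimate breathing frequencies \cite{menotti}, and the shift linear in the inverse scattering length is known \cite{wc12,moroz}.

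\subparagraph{Results of this study.} The new results are:
\begin{enumerate}
\item Elementary forms for the five frequencies, Eqs.~(\ref{eq:cm}) and (\ref{eq:freq}), and the exact SPT partition function, Eqs.~(\ref{eq:zeta})--(\ref{eq:Z}), with or without the restriction to $L=0$.
\item The large-$N$ ground state energy and free energy with explicit error bounds, Eqs.~(\ref{eq:Egs}) and (\ref{eq:F}).
\item A uniform bound, Eq.~(\ref{eq:smooth}), which rules out a phase transition in the first-order model for any pair potential.
\item The shape of the first-order breathing dip, and the breathing frequency at next order for any $N$ and any Pauli occupation, Eq.~(\ref{eq:next}).
\item An inequality, Eq.~(\ref{eq:exact}), which establishes the dip in the zero-range gas itself.
\end{enumerate}
The last result strengthens the conclusion of Ref.~\cite{source} about the breathing mode. The third corrects its conclusion about the superfluid transition.

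\section{The $N$-body problem in closed form}

\subsection{The Hamiltonian}

Set $\hbar$, the particle mass, $\omega_{ho}$ and $k_B$ to one. Let $N\ge4$, $n=N-1$ and $N_p=N(N-1)/2$. The scaled Hamiltonian of Ref.~\cite{source} is $H/D$, where
\begin{equation}
H=\frac12\sum_i(p_i^2+r_i^2)+D\sum_{i<j}\left[w(x_{ij})+\delta\,w_1(x_{ij})+\dots\right],\qquad x_{ij}=\frac{r_{ij}}{\sqrt{2D}} .
\end{equation}
In this section $w$ and $w_1$ are arbitrary smooth functions for which the symmetric configuration is stable.

For $L=0$ I use the Gram matrix $Q_{ij}=\bm r_i\cdot\bm r_j/D$ in place of the radii and angle cosines. This change of coordinates does not affect the frequencies. If $\mathsf P$ is the symmetric matrix of momenta conjugate to $Q$, the chain rule gives the kinetic form $2\tr(\mathsf PQ\mathsf P)$. By Cramer's rule, the ratios of Gramian determinants in the centrifugal potential of Ref.~\cite{source} sum to $\tr Q^{-1}$. Through order $\delta$ the effective potential is therefore
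\begin{equation}\label{eq:Veff}
\bar V_{\rm eff}=\frac{1-2\delta(N+1)}{8}\tr Q^{-1}+\frac12\tr Q+\sum_e\left[w(x_e)+\delta\,w_1(x_e)\right].
\end{equation}
Here $e=(ij)$ labels a pair, $x_e^2=\hat u_e^TQ\hat u_e$, and $\hat u_e=(\hat e_i-\hat e_j)/\sqrt2$ is a unit vector in $\mathbb R^N$.

\subsection{Normal modes and their frequencies}

A permutation-invariant $Q$ has an eigenvalue $q_0$ along the center-of-mass direction $(1,\dots,1)$ and an eigenvalue $x^2$ on the $n$ relative directions. At $\delta=0$, Eq.~(\ref{eq:Veff}) becomes $1/(8q_0)+q_0/2+nU(x)$, with
\begin{equation}
U(x)=\frac1{8x^2}+\frac{x^2}2+\frac N2w(x).
\end{equation}
The minimum has $q_0=1/2$ and
\begin{equation}\label{eq:stat}
1-\Omega^2=-\frac{Nw'(x)}{2x},\qquad \Omega\equiv\frac1{2x^2}.
\end{equation}
With $\Omega=[1+(N-1)\gamma_\infty]/(1-\gamma_\infty)$, this is the equation for the angle cosine $\gamma_\infty$ in Ref.~\cite{source}.

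Now displace $Q$ by $s$ times a normalized symmetric matrix that connects two eigenvectors with eigenvalues $q_a$ and $q_b$. The kinetic term is $(q_a+q_b)p_s^2$. The quadratic part of $\tr Q^{-1}/8$ is $(q_a+q_b)s^2/(16q_a^2q_b^2)$. Together they give the frequency $1/(2q_a)+1/(2q_b)$. A displacement that involves the center-of-mass direction leaves every $x_e$ unchanged, so
\begin{equation}\label{eq:cm}
\omega_{\bm 0^+}=2,\qquad \omega_{\bm 1^+}=1+\Omega ,
\end{equation}
with multiplicities $1$ and $n$.

A displacement $X$ within the relative block acquires the additional potential energy
\begin{equation}\label{eq:W}
\frac{W}{8x^2}\sum_e(\hat u_e^TX\hat u_e)^2,\qquad W\equiv w''-\frac{w'}x .
\end{equation}
Relative to $\tr X^2$, the sum is a quadratic form with the same eigenvalues as the $N_p\times N_p$ matrix $(\hat u_e\cdot\hat u_f)^2$. That matrix equals $(2I+\mathsf B^T\mathsf B)/4$, where $\mathsf B_{ie}$ is one if particle $i$ belongs to pair $e$ and zero otherwise. The matrix $\mathsf B\mathsf B^T$ is $(N-2)I$ plus the matrix of ones. The eigenvalues are thus $\kappa_\mu/4$ with multiplicities $d_\mu$, where
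\begin{equation}
(\kappa_0,\kappa_1,\kappa_2)=(2N,\,N,\,2),\qquad (d_0,d_1,d_2)=\bigl(1,\,N-1,\,N(N-3)/2\bigr).
\end{equation}
These are the breathing mode $\bm 0^-$, the radial modes $\bm 1^-$ and the phonon modes $\bm 2$, abbreviated as $\mu=0,1,2$. Their frequencies are
\begin{equation}\label{eq:freq}
\omega_\mu^2=\frac1{x^4}+\frac{\kappa_\mu}4W(x)=4\Omega^2+\frac{\kappa_\mu}{4}W .
\end{equation}

All five frequencies depend on just $\Omega$ and $W$. Eliminating $W$ gives two identities valid for any potential:
\begin{equation}
2\omega_1^2=\omega_0^2+4\Omega^2,\qquad N\omega_2^2=\omega_0^2+4(N-1)\Omega^2 .
\end{equation}

The term of order $\delta$ in Eq.~(\ref{eq:Veff}) is $-(N+1)(1+n\Omega)/2+N_pw_1$. Adding the zero-point energies gives the energy of the state with no quanta:
\begin{equation}\label{eq:Eref}
E_{\rm ref}=D\left[\tfrac12+nU\right]+\sum_{\mu=0}^2d_\mu\left(\tfrac12\omega_\mu-\Omega\right)+N_pw_1 .
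\end{equation}

\subsection{The Pauli principle}

The rule of Refs.~\cite{source,emergence} starts from an antisymmetric configuration of three-dimensional oscillator orbitals with quantum numbers $\nu_i,l_i$. It assigns $n_1=\sum_i\nu_i$ radial quanta and $n_2=\frac12\sum_il_i$ phonons, and leaves the other modes empty. I take this rule, with one level for each configuration, as the definition of the first-order model. Its levels are
\begin{equation}\label{eq:spec}
E=E_{\rm ref}+\sum_{i=1}^N\epsilon_{\nu_il_i},\qquad \epsilon_{\nu l}=\omega_1\nu+\tfrac12\omega_2\,l .
\end{equation}
This is the spectrum of independent fermions in orbitals of degeneracy $2l+1$, however strong the interaction is.

\section{Application: trapped Fermi gases from BCS to unitarity}

Take $m=N/2$ fermions of each spin. Expanding the continued square well of Ref.~\cite{source} in $\delta$ gives
\begin{equation}\label{eq:pot}
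w=\bar V_0(1-\tanh\Theta),\qquad \Theta=c(x-\alpha),\qquad w_1=3b'w+3(x-\bar R)w' .
\end{equation}
The constants $c=\bar c_0>0$, $\alpha=\bar\alpha$, $b'$ and $\bar R$ are kept as symbols and are independent of $N$.

Define $g=N\bar V_0$ and $y=2cx\tanh\Theta$. Since $w''=-yw'/x$, Eqs.~(\ref{eq:stat}) and (\ref{eq:W}) give an explicit parametrization of the whole transition by $x\ge1/\sqrt2$:
\begin{equation}\label{eq:param}
g=\frac{2x}c(1-\Omega^2)\cosh^2\Theta,\qquad NW=2(1-\Omega^2)(1+y).
\end{equation}
I assume stability, $\omega_0^2>0$, along this branch. This is automatic if $\alpha\le1/\sqrt2$. Then $d\ln g/dx=\omega_0^2/[x(1-\Omega^2)]>0$, and each coupling corresponds to exactly one $x$.

\subparagraph{The partition function.} One may count all configurations, only those with even $\sum_il_i$, or only the even states with $L=0$. Call the three partition functions $Z$, $Z_+$ and $Z_0$.

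Let $G$ be the one-particle operator $e^{-\beta\epsilon}\sigma^l$ times a rotation through $\theta$, where $\beta=1/T$ and $\sigma=\pm1$. The rotation characters have the generating function $(1+t)/(1-2t\cos\theta+t^2)$. Hence
\begin{equation}\label{eq:zeta}
\zeta_k\equiv\tr G^k=\frac{1+t^k}{(1-e^{-k\beta\omega_1})(1-2t^k\cos k\theta+t^{2k})},\qquad t=\sigma e^{-\beta\omega_2/2}.
\end{equation}
The trace $z_j(\theta,\sigma)$ over $j$ fermions of one spin obeys Newton's identities \cite{borrmann},
\begin{equation}\label{eq:rec}
z_0=1,\qquad z_j=\frac1j\sum_{k=1}^j(-1)^{k-1}\zeta_k\,z_{j-k}.
\end{equation}
Averaging over parity and rotations gives
\begin{equation}\label{eq:Z}
\begin{split}
e^{\beta E_{\rm ref}}Z&=z_m(0,1)^2,\qquad e^{\beta E_{\rm ref}}Z_+=\frac12\sum_\sigma z_m(0,\sigma)^2,\\
e^{\beta E_{\rm ref}}Z_0&=\sum_\sigma\int_0^\pi\frac{d\theta}{2\pi}(1-\cos\theta)\,z_m(\theta,\sigma)^2 .
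\end{split}
\end{equation}
No state is omitted. Each $z_m$ takes $O(N^2)$ arithmetic operations at any temperature and coupling. Below, $z_m$ without arguments means $z_m(0,1)$.

At low temperature the alternating signs in Eq.~(\ref{eq:rec}) require extra precision. For $Z$ there is a positive alternative. Order the orbitals by energy, keep the first $J\ge m$, and use $z_j^{[J]}=z_j^{[J-1]}+e^{-\beta\epsilon_J}z_{j-1}^{[J-1]}$. Its error satisfies
\begin{equation}
0\le\ln\bigl(z_m/z_m^{[J]}\bigr)\le m\sum_{i>J}e^{-\beta(\epsilon_i-\epsilon_m)} .
\end{equation}
Indeed, any set of fewer than $m$ orbitals can be extended by one of the lowest $m$, so $z_{j-1}^{[J]}\le me^{\beta\epsilon_m}z_j^{[J]}$ for $j\le m$. The total weight of $r$ particles in omitted orbitals is at most $(\sum_{i>J}e^{-\beta\epsilon_i})^r/r!$. Summing over $r$ gives the bound.

\subparagraph{The restriction to $L=0$.} Decompose $z_m=\sum_{L,\sigma}(2L+1)z_{L\sigma}$ by angular momentum and parity. Coupling the two spin components gives $e^{\beta E_{\rm ref}}Z_0=\sum_{L,\sigma}z_{L\sigma}^2$. In particular, all three ensembles have the same ground state energy.

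Let $\Lambda$ be the thermal mean of $\sum_il_i$ for one component. Since $L\le\sum_il_i$, Markov's inequality shows that $L\le2\Lambda$ accounts for at least half of $z_m$. The Cauchy--Schwarz inequality then gives $Z\le8(4\Lambda+1)^3Z_0$.

To bound $\Lambda$, let $E_\uparrow$ be the energy of one component. Jensen's inequality gives $e^{\beta\langle E_\uparrow\rangle/2}\le z_m(\beta/2)/z_m(\beta)$. The numerator is at most $\zeta_1(\beta/2)^m$. Filling only orbitals with $\nu=0$ shows that the denominator is at least $e^{-\beta\omega_2m^{3/2}/2}$. Thus $\Lambda\le2m^{3/2}+(4mT/\omega_2)\ln\zeta_1(\beta/2)$, and
\begin{equation}\label{eq:proj}
0\le\ln(Z/Z_+)\le\ln(Z/Z_0)=O\bigl(\ln(N+T/\omega_1+T/\omega_2)\bigr).
\end{equation}

\subparagraph{Fixing the particle number.} Let $p_j=[1+e^{\beta(\epsilon_j-\mu_c)}]^{-1}$, with the chemical potential $\mu_c$ chosen so that $\sum_jp_j=m$. Then, exactly,
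\begin{equation}\label{eq:gc}
\ln z_m=\sum_j\ln\bigl(1+e^{\beta(\mu_c-\epsilon_j)}\bigr)-\beta\mu_cm+\ln\mathcal P .
\end{equation}
Here $\mathcal P$ is the probability that independent occupations with means $p_j$ add up to $m$.

Put $s_j=p_j(1-p_j)$ and $v=\sum_js_j\le m$. If a sum of independent Bernoulli variables has an integer mean, that mean is its most probable value \cite{darroch}. This extends to infinite sums by lumping the tail into one variable and taking a limit. Chebyshev's inequality places probability at least $3/4$ on at most $4\sqrt v+1$ integers, so
\begin{equation}\label{eq:P}
\frac{3}{4(4\sqrt v+1)}\le\mathcal P\le1 .
\end{equation}

\subsection{Ground state energies for every $N$}

Define
\begin{equation}
\omega_e=\tfrac12(\omega_1\omega_2^2)^{1/3},\qquad T_F=(3N)^{1/3},\qquad \epsilon_c=\omega_1+\tfrac12\omega_2 .
\end{equation}
The ground state energy $E_{gs}$ is found by filling the lowest $m$ orbitals twice. It satisfies
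\begin{equation}\label{eq:Egs}
-N\epsilon_c\le E_{gs}-E_{\rm ref}-\tfrac34N\omega_eT_F\le0 .
\end{equation}

To see this, associate the level $(\nu,l)$ with the cell $[\nu,\nu+1)\times[l,l+1)$ and use the measure $2l\,dl\,d\nu$. The cell has measure $2l+1$, which is the degeneracy. Within the cell, the energy $\omega_1\nu+\omega_2l/2$ exceeds that of the level by between $0$ and $\epsilon_c$. The continuum has $\epsilon^3/(6\omega_e^3)$ states per spin below $\epsilon$. Filling it costs $\frac34N\omega_eT_F$, which proves Eq.~(\ref{eq:Egs}).

The noninteracting energy is $E_{NI}\sim\frac34NT_F$. If $g=N\bar V_0$ is held fixed, then $w$, $w_1$ and $\omega_2-2\Omega$ are $O(1/N)$. Equation~(\ref{eq:Eref}) gives $E_{\rm ref}=O(N)$, so
\begin{equation}\label{eq:ratio}
E_{gs}/E_{NI}=\left(\omega_1\Omega^2/2\right)^{1/3}+O(N^{-1/3}).
\end{equation}

Reference~\cite{source} instead identifies unitarity with $\bar V_0=1$ for all $N$. At fixed $\bar V_0>0$, Eq.~(\ref{eq:param}) gives $y\sim2cx\sim\ln N$. Hence $\omega_1^2\sim\frac12\ln N$ and $\omega_2\sim2\Omega\sim4c^2/\ln^2N$. Moreover $Nw=O(x)$, $Nw_1=O(x^2)$ and $0\le\omega_2-2\Omega\le W/(8\Omega)=O(x^3/N)$. Thus $E_{\rm ref}=O(N\ln^3N)$, and
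\begin{equation}\label{eq:log}
E_{gs}/E_{NI}\sim2^{1/6}c^{4/3}(\ln N)^{-7/6}.
\end{equation}
In the unitary gas this ratio tends to $\sqrt\xi$, where $\xi\approx0.37$ is the Bertsch parameter \cite{ku}. The first-order model at fixed $\bar V_0$ has $\xi=0$. Section~\ref{sec:breath} gives a scaling of the coupling that removes this defect.

\subsection{Entropies for every $N$}

The entropy at finite $N$ is $S=\partial_T(T\ln Z)$, which follows by differentiating Eq.~(\ref{eq:rec}).

For large $N$, let $F_e$ be the semiclassical free energy of $N$ ideal fermions in a trap of frequency $\omega_e$. The first two terms of Eq.~(\ref{eq:gc}) are at their minimum with respect to $\mu_c$. The cell comparison applies at each $\mu_c$ and so also to the minimum. Equation~(\ref{eq:P}) gives $\mathcal P^{-2}\le23N$. Therefore
\begin{equation}\label{eq:F}
-N\epsilon_c\le-T\ln Z-E_{\rm ref}-F_e\le T\ln(23N).
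\end{equation}

Hold $\vartheta=T/(\omega_eT_F)$ fixed. Both errors, and $T$ times the one in Eq.~(\ref{eq:proj}), are $o(N\omega_eT_F)$ at fixed $g$ or fixed $\bar V_0$. Free energies are concave in $T$, so their first derivatives converge as well. With $f_k=-{\rm Li}_k(-z)$, the ideal gas formulas \cite{butts} give, in all three ensembles,
\begin{equation}\label{eq:S}
6\vartheta^3f_3=1,\qquad \frac SN\to\frac{4f_4}{f_3}-\ln z,\qquad \frac{E-E_{\rm ref}}{NT}\to\frac{3f_4}{f_3}.
\end{equation}

Since $\omega_e\sim E_{gs}/E_{NI}$, the ground state energy determines the entire entropy curve. It is the ideal gas curve evaluated at the temperature $TE_{NI}/E_{gs}$. A rescaling of this kind was used empirically at unitarity in Ref.~\cite{kinast}. Here it is the exact large-$N$ content of the model at every coupling. One consequence is that a lower ground state energy means a higher entropy at given $T/T_F$. The opposite ordering, reported for $N=20$ in Ref.~\cite{source}, cannot persist at large $N$.

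\subsection{Critical temperatures and the heat capacity}

For each $k\ge2$ there is a constant $K_k$, depending only on $k$, such that
\begin{equation}\label{eq:smooth}
\left|\beta^k\,\frac{\partial^k\ln Z}{\partial\beta^k}\right|\le K_kN\qquad\text{for all even }N\text{ and all }T,\omega_1,\omega_2>0 .
\end{equation}
The case $k=2$ bounds the heat capacity $C_V/N$. The cases $k=3$ and $4$ bound its slope and curvature on a logarithmic temperature axis. Nothing is assumed about $\omega_1/\omega_2$, so arbitrarily soft phonons and arbitrarily large radial gaps are included.

The proof has three steps. Throughout, $K$ denotes constants that depend only on $k$. Fix $\beta_0=1/T_0$, with chemical potential $\mu_0$, and define
\begin{equation}
\mu_+=\max(\mu_0,0),\qquad u_j=\beta_0(\epsilon_j-\mu_+),\qquad vY^k=\sum_js_j|u_j|^k .
\end{equation}
At $\beta=\tau\beta_0$ write $p_j=[1+e^{\tau u_j-\lambda(\tau)}]^{-1}$, with $\lambda(\tau)$ fixed by $\sum_jp_j=m$. Derivatives are taken with respect to $\tau$ at $\tau=1$. All sums converge exponentially and may be differentiated term by term. The H\"older and Minkowski inequalities give
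\begin{equation}\label{eq:holder}
\sum_js_j(|u_j|+Y)^r\le2^rvY^r,\qquad 1\le r\le k .
\end{equation}

\subparagraph{The occupations.} Every derivative of the Fermi function is bounded by a constant times $s_j$. Suppose $|\lambda^{(q)}|\le KY^q$ for $1\le q<r$. The chain rule shows that $p_j^{(r)}$ equals $s_j\lambda^{(r)}$ plus a remainder of at most $Ks_j(|u_j|+Y)^r$. Since $\sum_jp_j^{(r)}=0$, Eq.~(\ref{eq:holder}) gives $|\lambda^{(r)}|\le KY^r$. By induction,
\begin{equation}\label{eq:pr}
|p_j^{(r)}|\le Ks_j(|u_j|+Y)^r,\qquad 1\le r\le k .
\end{equation}
The derivative of the first two terms of Eq.~(\ref{eq:gc}) is $-\sum_ju_jp_j$ plus a constant. Their $k$th derivative is therefore bounded by $KvY^k$.

\subparagraph{The number constraint.} Write
\begin{equation}
\mathcal P=\int_{-\pi}^\pi\frac{d\theta}{2\pi}\prod_j\phi_j,\qquad \phi_j=(1-p_j+p_je^{i\theta})e^{-ip_j\theta}.
\end{equation}
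Since $|\phi_j|^2=1-4s_j\sin^2(\theta/2)$, one has $|\phi_j|\le e^{-2s_j\theta^2/\pi^2}$. Each derivative of $\phi_j$ with respect to $p_j$ is $O(\theta^2)$. Equation~(\ref{eq:pr}) then gives $|\phi_j^{(r)}|\le K\theta^2s_j(|u_j|+Y)^r$.

Apply the product rule and group the terms by the number $q$ of differentiated factors. Leaving $q$ factors out of the Gaussian bound costs at most $e^{q/2}$. Thus, for $1\le r\le k$,
\begin{equation}
|\mathcal P^{(r)}|\le KY^r\sum_{q=1}^r\int_{-\pi}^\pi(v\theta^2)^qe^{-2v\theta^2/\pi^2}d\theta\le KY^r\min(v,v^{-1/2}).
\end{equation}
With Eq.~(\ref{eq:P}), this gives $|\mathcal P^{(r)}/\mathcal P|\le KY^r\min(v,1)$. Hence $|(\ln\mathcal P)^{(k)}|\le KvY^k$.

\subparagraph{The orbital count.} It remains to show that $vY^k\le Km$. Orbitals with $u_j<0$ occur only if $\mu_0>0$. They have $s_j\le p_je^{-|u_j|}$ and contribute at most $k!\,m$.

For the others, let $\mathcal N(\epsilon)$ count the orbitals with energy at most $\epsilon$. For a positive integer $r$, the map $(\nu,l)\mapsto(\lfloor\nu/r\rfloor,\lfloor l/r\rfloor)$ reduces the energy by a factor of at least $r$. The levels mapped to $(\nu',l')$ have total degeneracy $r^3(2l'+1)$. Hence $\mathcal N(r\epsilon)\le r^3\mathcal N(\epsilon)$, whatever the frequencies are.

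Put $A=e^{\beta_0(\mu_0-\mu_+)}\le1$. An orbital with $u_j\le1$ has $p_j\ge A/(e+1)$, so $A\,\mathcal N(\mu_++T_0)\le(e+1)m$. At most $r^3\mathcal N(\mu_++T_0)$ orbitals have $r-1<u_j\le r$, and each has $s_j\le Ae^{1-r}$. Therefore
\begin{equation}
vY^k\le m\Bigl[k!+(e+1)\sum_{r\ge1}r^{k+3}e^{1-r}\Bigr].
\end{equation}
This completes the proof of Eq.~(\ref{eq:smooth}).

\subparagraph{Consequences for the transition.} Let the frequencies and a temperature unit $T_N$ depend on $N$ in any way. By Eq.~(\ref{eq:smooth}) and the Arzel\`a--Ascoli theorem, any limit of $N^{-1}\ln Z$, after subtraction of terms constant or linear in $\beta$, is infinitely differentiable in $T/T_N>0$. The limiting heat capacity has no divergence, jump or cusp. By Eq.~(\ref{eq:proj}), $Z_+$ and $Z_0$ have the same limits whenever $\ln(1+T_N/\omega_1+T_N/\omega_2)=o(N)$.

In the regime of Eq.~(\ref{eq:S}), the limiting heat capacity is
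\begin{equation}
C_V/N=12f_4/f_3-9f_3/f_2 .
\end{equation}
It behaves as $\pi^2\vartheta$ at low temperature, as in a normal Fermi gas. A rounded maximum at small $N$ is not excluded, but it cannot develop into a lambda transition.

Reference~\cite{source} also estimates $T_C$ as the energy of the lowest single-particle excitation. Define $a^\dagger|\nu\rangle=\sqrt{\nu+1}\,|\nu+1\rangle$ at fixed angular quantum numbers, and let $\mathcal A^\dagger=\sum_ia_i^\dagger$. This operator preserves antisymmetry, parity and $L$. It annihilates no state, because $[\mathcal A,\mathcal A^\dagger]=N$. Every level thus has a partner exactly $\omega_1$ higher, and the estimate obeys
\begin{equation}
T_C/T_F\le\omega_1/(3N)^{1/3}.
\end{equation}
This tends to zero both at fixed $g$ and at fixed $\bar V_0$.

\subsection{The breathing mode frequency}\label{sec:breath}

\subparagraph{The minimum at first order.} Equations~(\ref{eq:freq}) and (\ref{eq:param}) give
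\begin{equation}\label{eq:dip}
\omega_0^2=4-\Bigl(1-\frac1{4x^4}\Bigr)(3-y).
\end{equation}
The curve depends on $N$ and $\bar V_0$ only through $g$. The function $y$ is unbounded and increases wherever it is positive. A dip therefore exists if and only if $y(1/\sqrt2)<3$. In that case $\omega_0$ returns to $2$ at the single point $x_*$ where $y=3$, and it increases thereafter.

The dip has exactly one minimum. To see this, put $\mathcal S={\rm sech}^2\Theta$, so that
\begin{equation}
y'=2c\tanh\Theta+2c^2x\mathcal S,\qquad y''=2c^2\mathcal S(2-y).
\end{equation}
The function $\ln(3-y)$ is concave if $y'^2+(3-y)y''\ge0$. This is immediate for $y\le2$. For $2<y<3$, the arithmetic-geometric mean inequality gives $y'^2\ge8c^2y\mathcal S$, while $-(3-y)y''\le c^2\mathcal S/2$. The factor $1-1/(4x^4)$ is strictly log-concave. Hence $4-\omega_0^2$ is strictly log-concave on $(1/\sqrt2,x_*)$. It vanishes at both ends and so has a unique maximum.

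Scale invariance fixes the breathing frequency of the unitary gas at exactly $2$ \cite{wc06}. Unitarity must therefore be placed at $\bar V_0=g(x_*)/N$, and the choice $\bar V_0=1$ can meet this condition for at most one $N$. At $x_*$ one has $\omega_1^2=2+2\Omega_*^2$, where $\Omega_*=1/(2x_*^2)$. Equation~(\ref{eq:ratio}) then gives a nonzero Bertsch parameter,
\begin{equation}
\xi^3=\tfrac12\Omega_*^4(1+\Omega_*^2).
\end{equation}
Any $0<\xi<1$ can be matched. For example, $\xi=0.37$ requires $\Omega_*\approx0.53$, or $c\approx1.67$ when $\alpha=0$. This is a calibration rather than a prediction. It does not repair the entropy, which by Eq.~(\ref{eq:S}) exceeds the classical value by $-\frac32\ln\xi$ per particle at high temperature.

\subparagraph{The next order.} At first order, $\omega_0$ is independent of statistics and temperature. Both enter at the next order. Assume that there is no resonance $j_0\omega_0+j_1\omega_1+j_2\omega_2=0$ with integers satisfying $0<\sum_\mu|j_\mu|\le4$. For every state whose only quanta are $n_1$ and $n_2$, the energy needed to add one breathing quantum is, through order $\delta$,
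\begin{equation}\label{eq:next}
\omega_B=\omega_0+\frac1{nD}\Biggl[\frac{U''''}{8\omega_0^2}-\frac{5U'''^2}{24\omega_0^4}+N_p\,\mathcal L\Bigl(w_1-\frac1{2x^2}\Bigr)+\sum_{\mu=1,2}\Bigl(n_\mu+\frac{d_\mu}2\Bigr)\chi_\mu\Biggr],
\end{equation}
where
\begin{equation}
\mathcal Lf=\frac1{2\omega_0}\Bigl(f''-\frac{U'''}{\omega_0^2}f'\Bigr),\qquad
\chi_\mu=\mathcal L\omega_\mu-\frac{\omega_0\,\omega_\mu\left[(\ln x^2\omega_\mu)'\right]^2}{2(4\omega_\mu^2-\omega_0^2)} .
\end{equation}
The functions $\omega_\mu(x)$ are given by Eq.~(\ref{eq:freq}), and all derivatives are evaluated at the minimum of $U$. The correction is of order $\delta^2$ in the scaled energy, one order beyond Ref.~\cite{source}. The formula holds for any pair potential.

To derive it, separate the center of mass and put $M=nD$. Write the relative Gram matrix as $x^2(I+\mathsf Y)$ with $\tr\mathsf Y=0$. The hyperradius is $\sqrt M\,x$, and the exact relative Hamiltonian is
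\begin{equation}
-\frac{\partial_x^2}{2M}+\frac{(M-1)(M-3)+4\hat K^2}{8Mx^2}+\frac{Mx^2}2+D\sum_e(w+\delta w_1+\dots)(x_e).
\end{equation}
Here $\hat K^2$ is minus the Laplacian on the hypersphere and acts only on $\mathsf Y$.

Expand $\mathsf Y$ in the orthonormal eigenmatrices of Eq.~(\ref{eq:W}), with coefficients $2q_k/\sqrt D$. To leading order, the measure $\det(I+\mathsf Y)^{(D-N)/2}$ is $\exp(-\sum_k q_k^2)$, and the squared gradient on the sphere is $M\sum_k|\partial_{q_k}\psi|^2$. After the measure is absorbed into the wave function, $\hat K^2$ becomes $M\sum_k(p_k^2+q_k^2-1)$ at this order. The potential has no term linear in $\mathsf Y$, because $\sum_e\hat u_e^T\mathsf Y\hat u_e\propto\tr\mathsf Y=0$. The Hamiltonian is thus
\begin{align}
&-\frac{\partial_x^2}{2M}+MU(x)+h(x)+\delta^{1/2}h_3(x)+\delta\,h_4(x)+\dots,\\
&h(x)=\sum_k\Bigl[\frac{p_k^2}{2x^2}+\frac{x^2\omega_k(x)^2q_k^2}2\Bigr]+N_p\Bigl(w_1-\frac1{2x^2}\Bigr),
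\end{align}
where $h_3$ and $h_4$ contain no derivative with respect to $x$. The eigenvalue of $h(x)$ is
\begin{equation}
B(x)=\sum_{\mu=1,2}\Bigl(n_\mu+\frac{d_\mu}2\Bigr)\omega_\mu(x)+N_p\Bigl(w_1-\frac1{2x^2}\Bigr).
\end{equation}

Displace $x$ from the minimum by $s/\sqrt M$. Then $s$ is an oscillator of frequency $\sqrt{U''}=\omega_0$. The terms that involve $h_3$ or $h_4$ at this order are either independent of $s$ or odd in $s$. The former split the multiplet $(n_1,n_2)$ in the same way for every breathing quantum number. The latter cannot conserve that quantum number. Neither kind affects $\omega_B$, which is why the higher-rank tensors of SPT are not needed. The remaining perturbation is
\begin{equation}
M^{-1/2}\left(\tfrac16U'''s^3+s\,h'\right)+M^{-1}\left(\tfrac1{24}U''''s^4+\tfrac12s^2h''\right).
\end{equation}
In terms of the ladder operators $b_k$ of $h$, the operator $h'$ has a diagonal part equal to $B'$ and an off-diagonal part
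\begin{equation}
\sum_{\mu=1,2}\gamma_\mu(A_\mu+A_\mu^\dagger),\qquad A_\mu=\sum_{k\in\mu}b_k^2,\qquad \gamma_\mu=\tfrac12\omega_\mu(\ln x^2\omega_\mu)' .
\end{equation}

Perturbation theory gives four contributions to $M(\omega_B-\omega_0)$:
\begin{enumerate}
\item The terms in $s^3$ and $s^4$ give the usual anharmonic shift $U''''/(8\omega_0^2)-5U'''^2/(24\omega_0^4)$.
\item The force $B'$ moves the minimum of the cubic potential and gives $-U'''B'/(2\omega_0^3)$.
\item The term in $s^2h''$ gives $\langle h''\rangle/(2\omega_0)$.
\item The off-diagonal part of $h'$ has energy denominators $2\omega_\mu\pm\omega_0$. It enters the spacing only through $[A_\mu,A_\mu^\dagger]=4n_\mu+2d_\mu$, and gives $-\Sigma(\omega_0)/(2\omega_0)$.
\end{enumerate}
Here
\begin{equation}
\Sigma(\omega)=\sum_{\mu=1,2}\frac{16\gamma_\mu^2\,\omega_\mu\,(n_\mu+d_\mu/2)}{4\omega_\mu^2-\omega^2}.
\end{equation}
Static perturbation theory for $h(x)$ gives $B''=\langle h''\rangle-\Sigma(0)$. Eliminating $\langle h''\rangle$ and adding the four contributions yields Eq.~(\ref{eq:next}).

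Two cases with $w_1=0$ provide checks. For the scale-invariant potential $w\propto1/x^2$, one has $\omega_0=2$, $U'''=-12/x$, $U''''=60/x^2$ and $\omega_\mu\propto1/x^2$. The correction vanishes for all occupations, as it must. For $w=\varepsilon x^4$, to first order in $\varepsilon$, Eq.~(\ref{eq:next}) gives
\begin{equation}\label{eq:check}
\omega_B-2=\frac32N\varepsilon+\frac{\varepsilon}{nD}\Bigl[3Nn+\sum_{\mu=1,2}n_\mu(6N+3\kappa_\mu)\Bigr].
\end{equation}
Independently, the moments of the hyperradial Laguerre functions give $\omega_B-2=6E^{(1)}/(M/2+2n_1+2n_2)$. The shift of the lower level is $E^{(1)}=\varepsilon[Nn(D+2)/8+\sum_\mu n_\mu(N+\kappa_\mu/4)+O(\delta)]$. Expanding this ratio reproduces Eq.~(\ref{eq:check}).

Equation~(\ref{eq:next}) is linear in the Pauli quanta. Its thermal average therefore follows from $\langle n_\mu\rangle=-2T\,\partial\ln z_m/\partial\omega_\mu$. At large $N$ and fixed $g$, the free energy $F_e$ depends on the frequencies only through $\omega_1\omega_2^2$. The Pauli contribution to $\omega_B$ then has the leading form
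\begin{equation}
\frac{E-E_{\rm ref}}{3ND}\left(\frac{\chi_1}{\omega_1}+\frac{2\chi_2}{\omega_2}\right).
\end{equation}
Unless the bracket vanishes, this grows as $N^{1/3}/D$ at fixed $T/T_F$. For fermions, the first-order frequency is thus not uniformly accurate in $N$.

\subparagraph{The dip in the zero-range gas.} The existence of the dip can be established directly in three dimensions. Consider the standard zero-range gas with scattering length $a_s<0$ in an isotropic trap. Restore $\omega_{ho}$, remove the center of mass, and put $k=\omega_{ho}^2$ and $\eta=-1/a_s>0$. The trap energy is $k\hat R$, where $\hat R$ is half the squared hyperradius.

I use the usual properties of this model. Its only lengths are $a_s$ and the oscillator length. Its levels obey \cite{tan,wc12}
\begin{equation}\label{eq:tan}
\partial_\eta E_i=\frac{\mathcal I_{ii}}{4\pi},\qquad \partial_\eta^2E_i=2\sum_{E_j\ne E_i}\frac{|\mathcal I_{ij}/4\pi|^2}{E_i-E_j},
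\end{equation}
where $\mathcal I_{ij}$ is the positive semidefinite contact matrix.

Let $\rho_i$ be the thermal populations at any $T\ge0$. The moments of the monopole response are
\begin{equation}
m_r=\sum_{E_j>E_i}(\rho_i-\rho_j)\,|\hat R_{ij}|^2(E_j-E_i)^r .
\end{equation}
With $E$ the mean internal energy and $X=\langle\mathcal I\rangle/(4\pi|a_s|)$, they satisfy
\begin{equation}\label{eq:exact}
\frac{m_1}{m_{-1}}\le4\omega_{ho}^2\left(1-\frac X{4E-X}\right)<4\omega_{ho}^2 .
\end{equation}

For the proof, let $\mathcal E(k,\eta)=\sum_i\rho_iE_i(k,\eta)$ with the populations held fixed. Subscripts denote derivatives. The $f$-sum rule gives $m_1=\langle\hat R\rangle=\mathcal E_k$. Second-order perturbation theory gives $m_{-1}=-\mathcal E_{kk}/2$. Since the populations decrease with energy, Eq.~(\ref{eq:tan}) implies $\mathcal E_{\eta\eta}\le0$. It also gives $\eta\mathcal E_\eta=X$. Dimensional analysis gives the virial theorem
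\begin{equation}
2k\mathcal E_k+\tfrac12\eta\mathcal E_\eta=\mathcal E .
\end{equation}
Differentiate this once with respect to $k$ and once with respect to $\eta$, and eliminate $\mathcal E_{k\eta}$:
\begin{equation}
-2k^2\mathcal E_{kk}=k\mathcal E_k+\tfrac18\left(X-\eta^2\mathcal E_{\eta\eta}\right)\ge k\mathcal E_k+\tfrac18X .
\end{equation}
Substituting $k\mathcal E_k=E/2-X/4>0$ gives the first inequality in Eq.~(\ref{eq:exact}). The second follows from $X>0$. Indeed, a ground state with zero contact would be an eigenstate of the free gas, whereas the attraction lowers the ground state energy.

The ratio $m_1/m_{-1}$ is an average of the squared transition frequencies with nonnegative weights. Some monopole line therefore lies at or below the bound. In the free gas and at unitarity, all of the strength is at $2\omega_{ho}$ \cite{wc06}. The mean frequency consequently dips between these limits for every $N$ and at every temperature, including temperatures at which the gas is normal. The argument applies to isotropic traps and does not determine the position of the minimum.

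\section{Summary and Conclusions}

The first-order normal mode model of Ref.~\cite{source} has been solved for all $N$, temperatures and couplings. A finite recursion replaces the enumeration of states, and the large-$N$ limit is known with explicit error bounds. In that limit the model is an ideal trapped Fermi gas of frequency $\frac12(\omega_1\omega_2^2)^{1/3}$. No choice of pair potential or coupling produces a singular heat capacity. A nonzero Bertsch parameter and the exact unitary breathing frequency can be obtained together by scaling $\bar V_0$ as $1/N$.

The breathing frequency has a single first-order minimum when a dip is present. Its next-order correction has been derived in closed form for any pair potential and Pauli occupation. In the zero-range gas, a dip follows from dimensional analysis and the concavity of the energy in $1/a_s$, with no assumption about pairing.

These results have three limits. The absence of a transition concerns the spectrum in Eq.~(\ref{eq:spec}), and not the physical gas, whose transition has been observed \cite{ku}. Equation~(\ref{eq:next}) is a term of the formal $1/D$ series, and I have not bounded the remainder at $D=3$. Finally, I have not recomputed the small-$N$ curves of Refs.~\cite{source,emergence}. Equations~(\ref{eq:zeta})--(\ref{eq:Z}) allow this to be done without truncation.

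\end{document}
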